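# Minimal multiple blocking sets: a sharper upper bound and the correct exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishnoi, Mattheus and Schillewaert proved an upper bound of order $t^{1/2}n^{3/2}$ for minimal $t$-fold blocking sets in a projective plane of order $n$. We sharpen their bound for arbitrary planes, and improve it further for planes of prime order when $t$ is close to $n$. We also show how little room remains. The leading term $t^{1/2}n^{3/2}$ is attained, with constant $1$, by a new infinite family. Moreover, for $q=p^h$ with $h$ fixed and for every $1\le t\le q$, the largest minimal $t$-fold blocking set in $\mathrm{PG}(2,q)$ has size $t^{1/2}q^{3/2+o(1)}$. For $t=1$ and $q$ prime, the best previous lower bound was $q^{1+c}$.

## 1. Introduction

A *$t$-fold blocking set* in a projective plane of order $n$ is a point set meeting every line in at least $t$ points. It is *minimal* if no proper subset has this property. Equivalently, each of its points lies on a *$t$-secant*, a line meeting the set in exactly $t$ points. Throughout, $1\le t\le n$ and $m=n+1-t$. Every $t$-fold blocking set has at least $t(n+1)$ points, as the lines through a point outside it show. Let $\mu_t(q)$ be the largest size of a minimal $t$-fold blocking set in $\mathrm{PG}(2,q)$.

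### Previous results

Bishnoi, Mattheus and Schillewaert [3] proved that every minimal $t$-fold blocking set $S$ satisfies
$$|S|\le U:=\tfrac12 n\sqrt{4tn-(3t+1)(t-1)}+\tfrac12(t-1)n+t. \tag{1}$$
For prime powers $n$, they showed that equality requires $t=n$, or $n$ a square and $t\in\{1,n-\sqrt n\}$. The case $t=1$ is the bound $n\sqrt n+1$ of Bruen and Thas [4].

To my knowledge, (1) has been improved only at the two ends of the range of $t$.

* For $t=1$ and nonsquare $n\neq5$, Szőnyi et al. [11] subtract $\frac14\varphi(1-\varphi)n$, where $\varphi$ is the fractional part of $\sqrt n$. Improving (1) for general $t$ and nonsquare order is Problem 1 of [3].
* The complement of $S$ is a complete arc of degree $m$, so it has at least $\sqrt{m(m-1)(n+1)}$ points (see [1]). The lower bound on the complement given by (1) never exceeds $m^2$, by (3) below.

The known constructions are as follows.

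* For square $q$ and $t\le\sqrt q+1$, the sets in [3] have size $q^{3/2}+O(tq)$, a factor $\sqrt t$ below (1). Problems 2 and 3 of [3] ask for large examples of nonsquare order and for larger examples of square order.
* For $q=p^h$ with $h\ge2$, one has $\mu_1(q)\ge q^{1+1/h}$ [11].
* For primes $p$, Hunter, Pohoata, Verstraëte and Zhang [7] proved $\mu_1(p)\gg p^{1+c}$ for some $c>0$.
* Pohoata [10] found induced point–line matchings of size $\gg_\varepsilon p^{3/2-\varepsilon}$ for a set of primes of positive density depending on $\varepsilon$. These are sets with a tangent at each point, and they need not block all lines.

### New results

**Theorem 1.** *Let $D=(U-t)/(tm)$, and let $\varphi$ be the fractional part of $D$. In any projective plane of order $n$, every minimal $t$-fold blocking set satisfies*
$$|S|\le U-\varphi(1-\varphi)\,\frac{t\,(n^2+n+1-U)}{2m+t(D+1)(D+2)}.$$

The subtracted term has the following properties, which are verified in Section 2.

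1. If $t=o(n)$, it equals $(\frac13+o(1))\varphi(1-\varphi)\,tn$.
2. If $t=1$ and $n\ge45$ is not a square, it exceeds the term subtracted in [11].
3. If $t/n\to\alpha$ for a rational $\alpha\in(0,1)$ other than $\frac13$, it has order $n^2$. In this case the leading coefficient of (1) is improved.
4. It is positive whenever $t\ge2$ and $n>t^2(t-1)$. This rules out equality in (1) without assuming that $n$ is a prime power. For prime powers, it is positive outside the three equality cases above.

In planes of prime order, the recent Szemerédi–Trotter theorem of Lewko [8] (see also Miao and Xie [9]) gives more when $t$ is large.

**Theorem 2.** *For every prime $p$,*
$$\mu_t(p)\le p^2+p+1-\tfrac17(p-t)^{3/2}p^{1/2}.$$

This improves the earlier lower bounds on the complement by a factor of order $\min(\sqrt m,\sqrt{p/m})$, which can be as large as $p^{1/4}$.

The next two theorems limit any further improvement.

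**Theorem 3.** *Let $r$ be a prime power, $k\ge2$, $q=r^k$ and $t=r^{k-2}$. Then*
$$q\sqrt{tq}+t\ \le\ \mu_t(q)\ \le\ \Bigl(1+\frac1{2r}\Bigr)q\sqrt{tq}+t .$$

**Theorem 4.** *Fix $h\ge1$, and let $q=p^h$ with $p\to\infty$ through the primes.*

*(a) For $1\le t\le q^{1/3}$,*
$$\mu_t(q)\ge q^{3/2}\exp\bigl(-O_h(\sqrt{\log q\,\log\log q})\bigr).$$

*(b) Uniformly for $1\le t\le q$,*
$$t^{1/2}q^{3/2-o(1)}\le\mu_t(q)\le 2t^{1/2}q^{3/2}.$$

The upper bounds in Theorems 3 and 4 follow at once from (1), so the content lies in the constructions. The proof of Theorem 4(a) also extends Pohoata's finite field result to all large primes.

We do not determine the leading constant for fixed $t\geq2$, and Theorem 4 does not cover fields of bounded characteristic.

The integrality device in Section 2 is the one behind the Dawson–Sankoff inequality [6]. Theorem 3 uses a cone over an elliptic quadric, in the spirit of [5, 11]. Theorem 4 uses Behrend's lattice spheres [2]. The idea of obtaining tangent lines from a positive definite form in many variables appears in [10].

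## 2. Proof of Theorem 1

Put $v=n^2+n+1$, $K=v-U$, $Y=U/t=mD+1$ and $y=|S|/t$. The expression under the square root in (1) equals $(t-1)^2+4tm$. Hence $D$ is the positive root of
$$tmD^2-(t-1)nD-n^2=0. \tag{2}$$
Expanding shows that $mY-K(D+1)$ equals the left side of (2). Therefore
$$mY=K(D+1),\qquad Y(Y-1)=KD(D+1),\qquad K=\frac{m(mD+1)}{D+1}\le m^2. \tag{3}$$
Let $d=\lfloor D\rfloor+1=D+1-\varphi$, and define
$$F(z)=z(z-1)-2dmz+d(d+1)(v-tz).$$
By (3),
$$F(Y)=K(D+1-d)(D-d)=-K\varphi(1-\varphi).$$

We claim that $F(y)\ge0$. The $t$-secants cover $S$, so there are at least $\lceil y\rceil$ of them. Choose $z$ of them, where $0\le z\le\lceil y\rceil$, and let $r_P$ be the number of chosen lines through $P$. Then
$$\sum_P r_P(r_P-1)=z(z-1),\qquad \sum_{P\in S}r_P=tz,\qquad \sum_{P\notin S}r_P=mz.$$
Every integer $r$ satisfies $(r-d)(r-d-1)\ge0$ and $r(r-1)\ge2(r-1)$. Summing the first inequality over $P\notin S$ and the second over $P\in S$ gives
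$$H(z):=z(z-1)-2dmz+d(d+1)(v-|S|)\ \ge\ \sum_{P\in S}r_P(r_P-1)\ \ge\ \max\{0,\,2t(z-y)\}.$$
Write $\lceil y\rceil=y+\theta$. Since $H$ is a monic quadratic,
$$F(y)=H(y)=\theta H(\lceil y\rceil-1)+(1-\theta)H(\lceil y\rceil)-\theta(1-\theta)\ge(2t-1)\theta(1-\theta)\ge0.$$
This proves the claim.

Let $\delta=Y-y$, which is nonnegative by (1). Then
$$K\varphi(1-\varphi)\le F(y)-F(Y)=\delta\bigl(\delta-1+2m(1-\varphi)+td(d+1)\bigr).$$
If $\delta\le2m\varphi$, the last factor is at most $2m+t(D+1)(D+2)$, so
$$\delta\ge\frac{K\varphi(1-\varphi)}{2m+t(D+1)(D+2)}.$$
If $\delta>2m\varphi$, the same inequality holds because $K\le m^2$. Since $|S|=U-t\delta$, the theorem follows. ∎

**Verification of the four properties.**

1. If $t=o(n)$, then $m\sim n$, $K\sim n^2$ and $D\sim\sqrt{n/t}\to\infty$.

2. If $t=1$, then $D=\sqrt n$. The coefficient of $\varphi(1-\varphi)n$ is $(n-\sqrt n+1)/(3n+3\sqrt n+2)$, which exceeds $\frac14$ for $n\ge45$.

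3. If $t/n\to\alpha\in(0,1)$, then $D$ tends to the positive root $D_\alpha$ of $\alpha(1-\alpha)D^2-\alpha D-1=0$. The subtracted term has order $n^2$ unless $D_\alpha$ is an integer. If $D_\alpha$ is an integer and $\alpha$ is rational, solving for $\alpha$ shows that $(D_\alpha-1)^2-4$ is a square. This forces $D_\alpha=3$ and $\alpha=\frac13$.

4. Suppose $\varphi=0$. By (2), the rational number $B=n/D$ satisfies
$$B(B+t-1)+t(t-1)=tn.$$
So $B$ is an integer. It divides $n$, and hence it divides $t(t-1)$. For $t\ge2$ we get $B\le t(t-1)$, and therefore $n\le t^2(t-1)$. With $b=B+t-1$, the displayed equation and $B\mid n$ are the conditions $(\dagger)$ and $(\star)$ of [3, Section 4]. It is shown there that for prime powers they leave only the three equality cases.

## 3. Proof of Theorem 2

By [8, Theorem 1], $a$ points and $b$ lines in an affine plane over a field of characteristic $p$ have at most $3(ab)^{2/3}+a+b$ incidences, provided $ab\le p^3$. This applies to $\mathrm{PG}(2,p)$, which is disjoint from some line of $\mathrm{PG}(2,p^3)$.

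We may assume $t<p$. Let $S$ be a minimal $t$-fold blocking set, and suppose its complement has $a<\frac17(p-t)^{3/2}p^{1/2}$ points. Then $ap\le p^3$.

The number of $t$-secants is at least $|S|/t\ge p+1$. Choose $p$ of them. Each contains $p+1-t$ points of the complement, so
$$(p-t)p\le3(ap)^{2/3}+a<\bigl(3\cdot7^{-2/3}+\tfrac17\bigr)(p-t)p<(p-t)p.$$
This is a contradiction. ∎

## 4. Proof of Theorem 3

Let $\mathrm{Tr}$ be the trace from $\mathbb F_q$ to $\mathbb F_r$. Choose $\mathbb F_r$-independent $w_1,w_2\in\mathbb F_q$, and let $W$ be their span. The linear map
$$\pi(x)=(\mathrm{Tr}(w_1x),\mathrm{Tr}(w_2x))$$
is onto $\mathbb F_r^2$, with fibres of size $t$.

Let $Q$ be the norm form of $\mathbb F_{r^2}$, viewed as a quadratic form on $\mathbb F_r^2$. It vanishes only at $0$, takes each nonzero value $r+1$ times, and has nondegenerate polar form.

Choose a set $T$ of $t$ points at infinity whose slopes are not in $W$. This is possible because $q+1-r^2-t=(t-1)(r^2-1)\ge0$. Put
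$$S=\{(x,y):\mathrm{Tr}(y)=Q(\pi(x))\}\cup T.$$
Then $|S|=q^2/r+t=q\sqrt{tq}+t$. The line at infinity is a $t$-secant, and each vertical line has $rt$ affine points of $S$. Now consider a line $y=ax+b$.

If $a\notin W$, then $x\mapsto\mathrm{Tr}(ax)$ is nonzero on $\ker\pi$. Each of the $r^2$ fibres of $\pi$ therefore contributes $t/r$ points, so the line has $rt$ affine points of $S$.

If $a\in W$, then $\mathrm{Tr}(ax)=\lambda(\pi(x))$ for a linear form $\lambda$. There is a unique $u_a$ with
$$Q(u)-\lambda(u)=Q(u-u_a)-Q(u_a)\quad\text{for all }u,$$
and $a\mapsto u_a$ is a bijection from $W$ to $\mathbb F_r^2$. The points of $S$ on the line are given by
$$Q(\pi(x)-u_a)=Q(u_a)+\mathrm{Tr}(b).$$
There are $t$ of them if the right side is zero, and $(r+1)t$ otherwise.

So $S$ is a $t$-fold blocking set. Given an affine point $(x,y)\in S$, the line through it whose slope $a$ satisfies $u_a=\pi(x)$ is a $t$-secant. Hence $S$ is minimal. ∎

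## 5. Proof of Theorem 4(a)

From now on, $\mathrm{Tr}$ is the trace from $\mathbb F_q$ to $\mathbb F_p$, and $p$ is large. Write $\tau(z)=\mathrm{Tr}(z)/p\in\mathbb R/\mathbb Z$, and let $\|\cdot\|$ denote the distance to the nearest integer.

Let $k=\lfloor\sqrt{\log p/\log\log p}\rfloor$. Let $N$ be the largest integer such that $G=20hk^2N^2$ satisfies $G^{k+1}\le p$. Consider vectors $a=(a_{ij})$, with $0\le i<k$ and $1\le j\le h$, whose entries lie in $\{1,\dots,N\}$. By pigeonhole, there is an integer $R\le khN^2\le G/20$ for which the set $W$ of such vectors with $a\cdot a=R$ satisfies
$$N^{kh}/(khN^2)\le|W|\le N^{kh}\le q^{1/2}.$$
For $a,c\in W$ we have $1\le a\cdot c\le R$, and $a\cdot c=R$ only if $a=c$.

Let $(\beta_j)$ and $(\beta_j^*)$ be trace-dual bases of $\mathbb F_q$ over $\mathbb F_p$. Define
$$\sigma(a)=\sum_{i,j}a_{ij}G^i\beta_j,\qquad x(c)=\sum_{i,j}c_{ij}\lfloor p/G^{i+1}\rfloor\beta_j^*.$$
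The integer $G^i\lfloor p/G^{i'+1}\rfloor$ differs from $pG^{i-i'-1}$ by at most $G^{k-1}\le p/G^2$. The number $pG^{i-i'-1}$ is a multiple of $p$ if $i>i'$, equals $p/G$ if $i=i'$, and is at most $p/G^2$ if $i<i'$. Hence
$$\Bigl\|\tau(\sigma(a)x(c))-\frac{a\cdot c}G\Bigr\|\le\frac{2hk^2N^2}{G^2}=\frac1{10G}.$$
Let $J=\{b\in\mathbb F_q:\|\tau(b)\|\le1/(10G)\}$, so that $|J|\ge q/(10G)$. For $a,c\in W$ and $b\in J$,
$$\Bigl\|\tau(\pm\sigma(a)x(c)+b)\mp\frac{a\cdot c}{G}\Bigr\|\le\frac1{5G}. \tag{4}$$

For $a\in W$ and $b\in J$, call the line $\ell_{a,b}:y=\sigma(a)x+b$ *special*. Let $P_{a,b}$ be its point with abscissa $x(a)$. From (4) we read off three facts.

* The slopes $\sigma(a)$ are nonzero, and the elements $x(c)$ for $c\in W$ are distinct.
* The point $P_{a,b}$ lies on $\ell_{a',b'}$ only if $(a',b')=(a,b)$, and its ordinate is not in $J$.
* A point $(x(c),y)$ on a special line has $\tau(y)\in(0,\frac12)$. A point $(-x(c),y)$ on a special line has $\tau(y)\in(-\frac12,0)$.

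We have $N\ge p^{1/(2k+2)}/(9k\sqrt h)$ and $G\le p^{1/(k+1)}$. So both $|W|/q^{1/2}$ and $|J|/q$ are at least
$$\exp\bigl(-O_h(k^{-1}\log p+k\log k)\bigr)=\exp\bigl(-O_h(\sqrt{\log q\log\log q})\bigr).$$
In particular, $t\le\min(|W|,|J|)$.

Let $S_0$ be the union of $t-1$ horizontal lines $y=b$ with $b\in J$. Let $S_1$ be the set of all points on at most one special line. We check that $S_0\cup S_1$ is a $t$-fold blocking set.

The line at infinity has at least $q+1-|W|\ge t$ points of $S_1$. By the third fact, every horizontal line has at least $|W|\ge t$ points of $S_1$. Any other line meets $S_0$ in $t-1$ affine points, and it also contains a point of $S_1\setminus S_0$:

* its point at infinity, if its direction is not one of the $\sigma(a)$;
* the point $(0,b)$, if it is $y=\sigma(a)x+b$ with $b\notin J$;
* the point $P_{a,b}$, if it is $\ell_{a,b}$.

Take a minimal $t$-fold blocking set $S\subseteq S_0\cup S_1$. Each special line has only $t-1$ points in $S_0$, so it contains a point of $S\cap S_1$. These points are distinct for distinct special lines. Thus $|S|\ge|W||J|$. ∎

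## 6. Proof of Theorem 4(b)

Fix $0<\varepsilon<1/10$. We show that $\mu_t(q)\ge t^{1/2}q^{3/2-6\varepsilon}$ for large $q$. Part (a) covers $t\le q^\varepsilon$, and the bound $\mu_t(q)\ge tq$ covers $t\ge q^{1-3\varepsilon}$. So assume
$$q^\varepsilon\le t\le q^{1-3\varepsilon}.$$
Implied constants depend only on $h$ and $\varepsilon$. Write $e(z)=\exp(2\pi iz/p)$.

As in Section 5, we build a $t$-fold blocking set $S_0\cup S_1$ and a family of special lines. This time $S_0$ falls short by almost $t$ points, up to a small power of $q$, on an average special line. Points of $S_1$ rarely lie on two special lines. So every $t$-fold blocking subset must keep many points of $S_1$.

### 6.1. Parameters

Fix an integer $l\ge\max(2h,16/\varepsilon^2)$, and set
$$N=\lfloor q^{2\varepsilon/l}\rfloor,\qquad M=\lfloor q^{(1-4\varepsilon)/l}\rfloor.$$
Then $N^2M\sim q^{1/l}\le p^{1/2}$. Let $k$ be the largest integer with $N^{2k}\le q^{1-2\varepsilon}/t$, so that $1\le k=O(1)$. Put
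$$d=k+l,\qquad u=\lfloor p/(20kN^2)\rfloor.$$

For $a\in\mathbb Z^d$, write $a'=(a_1,\dots,a_k,0,\dots,0)$ and $Q(a)=a'\cdot a'$. For $1\le s\le6$, let
$$\mathcal B_s=\{a\in\mathbb Z^d:\ |a_i|\le sN\ (i\le k),\ \ |a_i|\le sM\ (i>k)\}.$$
These boxes inject into $\mathbb F_p^d$.

The ball of radius $N$ in $\mathbb Z^k$ has $\gg N^k$ nonzero points. So for some integer $1\le R\le N^2$, the set $W=\{a\in\mathcal B_1:Q(a)=R\}$ satisfies
$$|W|\gg N^{k-2}M^l\gg N^{-3}t^{-1/2}q^{3/2-5\varepsilon}. \tag{5}$$

Finally, let
$$E=\{x\in\mathbb Z^d:\ 0\le x_i\le u/4\ (i\le k),\ \ 0\le x_i\le u/(20lM)\ (i>k)\}.$$
Put $\Omega=E-E$ and $Z=p^d/|E|$. We also view $E$ and $\Omega$ as subsets of $\mathbb F_p^d$. Since $Z\asymp N^{2k}(N^2M)^l\asymp N^{2k}q$,
$$\frac{q^{2-2\varepsilon}}{tN^2}\ll Z\ll\frac{q^{2-2\varepsilon}}t. \tag{6}$$

### 6.2. A weight function

For $x\in\mathbb F_p^d$, define
$$\Phi(x)=\frac{p^d}{|E|^2}\,\#\{(y,z)\in E^2:y-z=x\}=\sum_{a\in\mathbb F_p^d}\widehat\Phi(a)e(a\cdot x),$$
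where $\widehat\Phi(a)=\bigl||E|^{-1}\sum_{y\in E}e(a\cdot y)\bigr|^2$. The function $\Phi$ is supported on $\Omega$ and satisfies $0\le\Phi\le Z$. Also $\widehat\Phi\ge0$ and $\widehat\Phi(0)=1$.

For $a\in\mathcal B_6$ and $x\in\Omega$ we have $|a\cdot x|\le(1.5kN+0.3)u\le p/6$. Hence
$$\widehat\Phi(a)\ge\tfrac12\qquad(a\in\mathcal B_6). \tag{7}$$

For $(x_0,x)\in\mathbb F_p\times\mathbb F_p^d$ and a constant $\gamma>0$, define
$$\Psi(x_0,x)=\frac{\gamma}{|\mathcal B_1|}\Bigl|\sum_{c\in\mathcal B_1}e(c\cdot x)-e(x_0)\sum_{b\in\mathcal B_2}\frac{Q(b)}{N^2}e(b\cdot x)\Bigr|^2 .$$
Expanding the square gives
$$\Psi(x_0,x)=\sum_{a\in\mathcal B_4}\psi_0(a)e(a\cdot x)-\sum_{a\in\mathcal B_3}\psi_1(a)\,\mathrm{Re}\,e(x_0+a\cdot x).$$
All the coefficients $\psi_0(a),\psi_1(a)$ are nonnegative and $O(\gamma)$. Fix $\gamma\gg1$ so that they are all at most $\frac14$. With $\eta=2\gamma/N^2$, we have
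$$\psi_1(a)=\frac{\eta}{|\mathcal B_1|}\sum_{c\in\mathcal B_1,\ a+c\in\mathcal B_2}Q(a+c)\ \le\ \eta\,(Q(a)+\overline Q), \tag{8}$$
where $\overline Q$ is the mean of $Q$ on the symmetric box $\mathcal B_1$. Equality holds in (8) for $a\in\mathcal B_1$. So $\psi_1$ takes the constant value $\psi^*=\eta(R+\overline Q)\in[\eta,\frac14]$ on $W$.

Put
$$f(x_0,x)=\Phi(x)+\Psi(x_0,x)\ge0,\qquad \kappa=1+\psi_0(0)-\psi^*\in[\tfrac34,\tfrac54].$$
Orthogonality of characters gives
$$p^{-d}\sum_{x}f(-b\cdot x,x)=\kappa\qquad(b\in W). \tag{9}$$

### 6.3. Averages over points and lines

Regard the points and lines of $\mathrm{PG}(2,q)$ as subspaces of $\mathbb F_q^3$. Choose $\alpha_0,\dots,\alpha_d\in\mathbb F_q^3$ independently and uniformly at random. Put
$$\theta_i(v)=\mathrm{Tr}(\alpha_i\cdot v),\qquad\theta=(\theta_1,\dots,\theta_d),\qquad g(v)=f(\theta_0(v),\theta(v)).$$
Write $\operatorname{avg}_V$ for the average over all vectors of a subspace $V$. Lemmas 5 and 6 hold for every choice of the $\alpha_i$.

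**Lemma 5.** *Let $V$ be a subspace of $\mathbb F_q^3$.*

*(i) We have $\operatorname{avg}_Vg\le2\operatorname{avg}_V\Phi(\theta(v))$.*

*(ii) If $\operatorname{avg}_Vg<\kappa+\eta$, then there is $a\in\mathcal B_3$ with $Q(a)\ge R$ such that $\theta_0+a\cdot\theta$ vanishes on $V$, and at least $3|V|/(4Z)$ vectors $v\in V$ satisfy $\theta(v)\in ua'+\Omega$.*

*Proof.* Let
$$\Lambda=\{a\in\mathbb F_p^d:a\cdot\theta=0\text{ on }V\},\qquad A=\{a\in\mathcal B_3:\theta_0+a\cdot\theta=0\text{ on }V\},$$
and let $j=|\Lambda\cap\mathcal B_6|\ge1$. Differences of elements of $A$ lie in $\Lambda\cap\mathcal B_6$, so $|A|\le j$. Orthogonality and (7) give
$$\rho:=\operatorname{avg}_V\Phi(\theta(v))=\sum_{a\in\Lambda}\widehat\Phi(a)\ge\frac{j+1}2,$$
$$\operatorname{avg}_Vg=\rho+\sum_{a\in\Lambda\cap\mathcal B_4}\psi_0(a)-\sum_{a\in A}\psi_1(a). \tag{10}$$
Thus $\operatorname{avg}_Vg\le\rho+j/4\le2\rho$, which is (i).

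For (ii), note that $\kappa+\eta\le1+\psi_0(0)$. So the hypothesis and (10) give $\rho-j/4<1$. This forces $j=1$ and $\rho<\frac54$.

They also give $\sum_{a\in A}\psi_1(a)>\psi^*-\eta\ge0$. Hence $A$ consists of a single element $a$, and (8) shows that $Q(a)>R-1$. Finally,
$$\operatorname{avg}_V\Phi(\theta(v)-ua')=\sum_{b\in\Lambda}\widehat\Phi(b)e(-u\,b\cdot a')\ge1-(\rho-1)>\tfrac34 .$$
Since $\Phi\le Z$ and $\Phi$ is supported on $\Omega$, (ii) follows. ∎

### 6.4. Special lines and the set $S_1$

For $b\in W$, put
$$w(b)=\alpha_0+\sum_{i=1}^d b_i\alpha_i,\qquad \ell_b=\{v:w(b)\cdot v=0\}.$$
We count the $\ell_b$ with multiplicity. If $w(b)=0$, then $\ell_b$ is the whole plane. This does no harm, since it still contains at least $t$ points of any $t$-fold blocking set.

Let $S_1$ be the set of points spanned by a vector $v\ne0$ such that, for some $a\in\mathcal B_3$ with $Q(a)\ge R$,
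$$\theta_0(v)+a\cdot\theta(v)=0\quad\text{and}\quad\theta(v)\in ua'+\Omega. \tag{11}$$

**Lemma 6.** *If $a$ and $v$ are as in (11), and $v\in\ell_b$ with $b\in W$, then $b'=a'$.*

*Proof.* Write $\theta(v)=ua'+x$ with $x\in\Omega$. Taking the trace of $w(b)\cdot v=0$ and subtracting from (11) shows that $p$ divides the integer
$$I=(a-b)\cdot(ua'+x).$$
We have $|I|\le12kN^2u+kNu+u/5<p$, so $I=0$.

Let $s=Q(a-b)$. Then
$$(a-b)\cdot a'=\tfrac12\bigl(s+Q(a)-R\bigr)\ge\frac s2,\qquad |(a-b)\cdot x|\le\frac{us}4+\frac u5,$$
where the second inequality uses $|z|\le z^2$ for integers $z$. Thus $0=I\ge us/4-u/5$, which forces $s=0$. ∎

### 6.5. No point carries too much weight

**Lemma 7.** *With probability $1-O(q^{-2})$, the following event $\mathcal E$ holds: for every point $P$ and every translate of $\Omega$, at most $q^\varepsilon$ vectors $v\in P$ have $\theta(v)$ in that translate.*

*Proof.* Let $\delta=q^{-1/l}$, and let $I\subset\mathbb F_p$ consist of the residues of absolute value at most $\delta p$. The last $l$ coordinates of every element of $\Omega-\Omega$ lie in $I$.

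Fix $v_0\ne0$ and put $\xi_i=\alpha_{k+i}\cdot v_0$ for $1\le i\le l$. These are independent and uniform in $\mathbb F_q$. Define
$$L_0=\mathbb F_q,\qquad L_i=\{\lambda\in L_{i-1}:\mathrm{Tr}(\lambda\xi_i)\in I\}.$$
By taking differences of vectors, and then a union bound over the points, it suffices to prove that $\Pr(|L_l|>q^\varepsilon)=O(q^{-4})$.

The function $\chi(z)=|I|^{-1}\#\{(z_1,z_2)\in I^2:z_1-z_2=z\}$ is nonnegative, and it is at least $\frac12$ on $I$. It has an expansion $\sum_{s\in\mathbb F_p}c_se(sz)$ with $c_s\ge0$, $\sum_s c_s=1$ and $c_0=|I|/p\le3\delta$.

Fix a nonempty $L\subseteq\mathbb F_q$, and let $\xi$ be uniform. For $s\ne0$, the sum $\sum_{\lambda\in L}e(s\,\mathrm{Tr}(\lambda\xi))$ has $L^2$-norm $|L|^{1/2}$. By the triangle inequality,
$$\sum_{\lambda\in L}\chi(\mathrm{Tr}(\lambda\xi))-c_0|L|$$
has $L^2$-norm at most $|L|^{1/2}$. Chebyshev's inequality now gives
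$$\Pr\bigl(\#\{\lambda\in L:\mathrm{Tr}(\lambda\xi)\in I\}>8\delta|L|\bigr)\le\frac1{\delta^2|L|}.$$

Call step $i$ *bad* if $|L_{i-1}|>q^\varepsilon$ and $|L_i|>8\delta|L_{i-1}|$. Conditionally on the earlier steps, this has probability at most $q^{2/l-\varepsilon}\le q^{-\varepsilon/2}$.

Suppose $|L_l|>q^\varepsilon$ and there are $b$ bad steps. Then
$$q^\varepsilon<q(8\delta)^{l-b}\le8^lq^{b/l},$$
so $b\ge\varepsilon l/2$ for large $q$. This has probability at most $2^lq^{-\varepsilon^2l/4}=O(q^{-4})$. ∎

### 6.6. The blocking set

For each point $P$, define
$$\omega(P)=\frac{t}{(\kappa+\eta/2)q^2}\sum_{v\in P\setminus\{0\}}g(v).$$
Given the $\alpha_i$, form $S_0$ by including each point $P$ independently with probability $\min(1,\omega(P))$.

We claim that $S_0\cup S_1$ is a $t$-fold blocking set with probability $1-O(q^{-2})$. Fix the $\alpha_i$ so that $\mathcal E$ holds. By Lemma 5(i) and (6), every point $P$ satisfies
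$$\sum_{v\in P}g(v)\le2q^\varepsilon Z\ll q^{2-\varepsilon}/t.$$
So $\omega(P)\le1$ for all $P$, and $tg(0)/q^2=o(1)$. Let $V$ be a line.

*Case 1: $\operatorname{avg}_Vg<\kappa+\eta$.* By Lemma 5(ii), the event $\mathcal E$ and (6), the number of points of $S_1$ on $V$ is at least
$$q^{-\varepsilon}\Bigl(\frac{3q^2}{4Z}-1\Bigr)\ge t.$$

*Case 2: $\operatorname{avg}_Vg\ge\kappa+\eta$.* The expected number of points of $S_0$ on $V$ is at least
$$t\,\frac{\kappa+\eta}{\kappa+\eta/2}-1\ge(1+\eta/4)t.$$
By Chernoff's inequality, $V$ has fewer than $t$ points of $S_0$ with probability at most $\exp(-\eta^2t/64)$.

Since $\eta^2t\gg q^{\varepsilon/2}$, a union bound over the lines proves the claim.

### 6.7. Every blocking subset is large

In this subsection, expectations are over all the random choices, with no conditioning on $\mathcal E$.

Let $X_0=\sum_{b\in W}|S_0\cap\ell_b|$. For fixed $v\ne0$, the elements $\alpha_i\cdot v$ are independent and uniform. So $v\in\ell_b$ has probability $1/q$. Conditionally on this, $\theta(v)$ is uniform and $\theta_0(v)=-b\cdot\theta(v)$. By (9),
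$$\mathbb EX_0\le|W|\cdot\frac{q^3-1}{q}\cdot\frac{t\kappa}{(\kappa+\eta/2)q^2}\le(1-\eta/3)\,t|W|.$$

Let $X_1$ count the triples $(b,c,v)$ such that
$$b,c\in W,\quad b\ne c,\quad b'=c',\quad 0\ne v\in\ell_b\cap\ell_c,\quad\theta(v)\in ub'+\Omega.$$
There are $O(|W|M^lq^3)$ candidate triples. Fix one, and choose $i>k$ with $b_i\ne c_i$. The conditions on the coordinates $\theta_j(v)$ with $j\notin\{0,i\}$ hold with probability $O(N^2M/Z)$. Given the values $\alpha_j\cdot v$ for those $j$, the equations $w(b)\cdot v=w(c)\cdot v=0$ determine both $\alpha_i\cdot v$ and $\alpha_0\cdot v$. They therefore hold with probability $q^{-2}$. By (6),
$$\mathbb EX_1\ll\frac{|W|M^{l+1}N^2q}{Z}\ll t|W|\,q^{-2\varepsilon}MN^4=o(\eta t|W|),$$
where the last step uses $MN^6\le q^{3/l}\le q^\varepsilon$.

Thus $\mathbb E(X_0+X_1)\le(1-\eta/4)t|W|$. By Markov's inequality,
$$X_0+X_1\le(1-\eta/8)\,t|W| \tag{12}$$
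holds with probability at least $\eta/8$. This exceeds the failure probability $O(q^{-2})$ from Section 6.6. So we can fix an outcome in which (12) holds and $S_0\cup S_1$ is a $t$-fold blocking set.

Let $S\subseteq S_0\cup S_1$ be a minimal $t$-fold blocking set. Let $r_P$ be the number of $b\in W$ for which $P$ lies on $\ell_b$. By Lemma 6,
$$\sum_{P\in S_1}r_P(r_P-1)\le X_1.$$
Since $r\le1+r(r-1)$ for every $r$,
$$t|W|\le\sum_{b\in W}|S\cap\ell_b|\le X_0+\sum_{P\in S\cap S_1}r_P\le X_0+X_1+|S|.$$
Together with (12) and (5), this gives
$$|S|\ge\frac{\eta t|W|}8\gg N^{-5}t^{1/2}q^{3/2-5\varepsilon}.$$
Since $N^5\le q^{10\varepsilon/l}$, we conclude that $|S|\ge t^{1/2}q^{3/2-6\varepsilon}$ for large $q$. ∎
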